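\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{thr}{Theorem}
\newtheorem{lem}[thr]{Lemma}
\newtheorem{cor}[thr]{Corollary}
\newtheorem{obs}[thr]{Observation}

\theoremstyle{definition}
\newtheorem{defn}[thr]{Definition}
\newtheorem{ex}[thr]{Example}

\def\Rc{\mathcal{R}}
\def\Sc{\mathcal{S}}
\def\F{\mathcal{F}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Why is the tensor rank hard?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shitov proved that the \textit{tensor rank} problem over an integral domain is exactly as hard as the solvability of polynomial equations in that domain. We give a short self-contained proof of his theorem. The equations are written along the border of one matrix, a $3\times3$ determinant verifies the encoding, and one basis exchange shows that the solution found in the fraction field lies in the domain. A further short argument shows that the same reduction works over every commutative ring.
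\end{abstract}

\maketitle

\section{Introduction}

The \textit{rank} of a tensor is the length of its shortest expression as a sum of outer products of vectors. The notion goes back to Hitchcock~\cite{Hitch}, and it measures, among other things, the number of multiplications needed to evaluate a family of bilinear forms. The book~\cite{Lan} describes this and many other applications.

H\r{a}stad~\cite{Hast} showed that tensor rank is NP-hard over $\mathbb{Q}$ and over finite fields, and Hillar and Lim~\cite{HL} carried his argument over to $\mathbb{R}$ and $\mathbb{C}$. Later reductions by Bl\"{a}ser, Ikenmeyer, Jindal, and Lysikov~\cite{BIJL} and by Swernofsky~\cite{Swer} give hardness of approximation. The exact complexity was found in 2016, when Shitov~\cite{Shi} reduced polynomial equations over an arbitrary integral domain to tensor rank over that domain. Schaefer and \v{S}tefankovi\v{c}~\cite{SS} obtained such a reduction for fields by a different construction.

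This note gives a simpler proof of Shitov's theorem in its full generality, using only elementary linear algebra. The method also removes the assumption that the ring has no zero divisors.

\section{The main result and its corollaries}

All rings are commutative and have a unity $1\neq0$, which they share with their subrings. A \textit{tensor} over a ring $\Rc$ is an array $T\in\Rc^{I\times J\times K}$ with finite $I,J,K$. If $\Sc$ is a ring containing $\Rc$, then $\rank_\Sc T$ is the least $r$ for which $T=\sum_{j=1}^r u_j\otimes v_j\otimes w_j$ with $u_j\in\Sc^I$, $v_j\in\Sc^J$, $w_j\in\Sc^K$. As in~\cite{Shi}, the elements of $\Rc$ are encoded by finite strings, and nothing of this kind is required of $\Sc$.

\begin{thr}\label{main}\emph{(Theorem 2 in~\cite{Shi}.)}
Let $\Rc$ be an integral domain. From polynomials $f_1,\ldots,f_h$ over $\Rc$, one can compute in polynomial time a tensor $T$ over $\Rc$ and an integer $r$ such that, for every integral domain $\Sc\supseteq\Rc$, the following conditions are equivalent:

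\noindent (1) $f_1,\ldots,f_h$ have a common zero with coordinates in $\Sc$;

\noindent (2) $\rank_\Sc T\leqslant r$.
\end{thr}

The same $T$ and $r$ give an extension that we have not seen in the literature.

\begin{thr}\label{rings}
Theorem~\ref{main} remains true for arbitrary commutative rings $\Rc\subseteq\Sc$.
\end{thr}

For integral domains, the consequences below were drawn in~\cite{Shi}.

\begin{cor}\label{equiv}
Fix commutative rings $\Rc\subseteq\Sc$. Testing the inequality $\rank_\Sc T\leqslant r$ for tensors $T$ over $\Rc$ is polynomial time equivalent to testing whether polynomials over $\Rc$ have a common zero over $\Sc$. This problem is always NP-hard, and it is undecidable for $\Rc=\Sc=\mathbb{Z}$.
\end{cor}

The case of $\mathbb{Z}$ is Shitov's answer to a question of Gonzalez and Ja'Ja'~\cite{GJ}. The negative solution of Hilbert's tenth problem over $\mathbb{Q}$ announced in~\cite{OAI} transfers to rational tensor rank in the same way. Nothing below depends on that announcement.

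\medskip

Three earlier arguments are close to ours. Derksen~\cite{Derk} considered a tensor over a field with slices $M_0,M_1,\ldots,M_m$, of which the last $m$ are linearly independent and have rank one. He showed that its rank is $m$ plus the least rank of a matrix $M_0+\sum t_iM_i$. This is an instance of the \textit{substitution method}, see also~\cite{Hast,HK}.

Shitov applies this construction to an incomplete matrix indexed by triples of polynomials. He determines its rank-three completions by an eight-step propagation argument~\cite[Lemma~11]{Shi}. To pass from a field to a domain, he then proves a uniqueness statement for the rank-one summands of a completion and combines it with Derksen's bound~\cite[Lemmas~13--16]{Shi}.

Schaefer and \v{S}tefankovi\v{c}~\cite{SS}, who treat fields only, use a matrix with affine entries. Each equation gets its own $3\times3$ diagonal block. The blocks are linked by auxiliary variables, after the system has been brought to a form satisfying three combinatorial conditions.

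We take the passage from a matrix to a tensor from~\cite{Derk}, and the affine entries and the $3\times3$ determinant that expresses a product from~\cite{SS}. From~\cite{Shi} we take the plan of using a constant target rank, an identity block, and a uniqueness property. Two things are new. First, we keep three copies of the unknowns, each in a single row or column. This replaces both the propagation in~\cite{Shi} and the linking in~\cite{SS}, and it makes a solution readable from any nonzero vector of the row space (Lemma~\ref{rigid}). Second, this last property reduces the passage from a field to a domain to a basis exchange (Lemma~\ref{const}). The separate results of~\cite{Shi} on matrix completion and symmetric rank are not considered here.

\medskip

Section~3 contains two standard observations and the deduction of Corollary~\ref{equiv}. We build the matrix in Section~4 and prove Theorem~\ref{main} in Section~5. Section~6 is needed only for Theorem~\ref{rings}.

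\section{Preliminaries}

We use the Turing model and many-one reductions. Following~\cite{Shi}, a polynomial is given as a list of monomials, each written as a coefficient times a product of variables. An \textit{affine form} is a polynomial of degree at most one. A matrix is \textit{simple} over $\Sc$ if it is a product $uv$ of a column $u$ and a row $v$ over $\Sc$, possibly zero.

\begin{obs}\label{quad}
A system $f_1=\ldots=f_h=0$ over $\Rc$ can be rewritten in polynomial time as a system
\begin{equation}\label{eqquad}
a_k(x)\cdot b_k(x)=c_k(x),\qquad k=1,\ldots,s,
\end{equation}
where $a_k,b_k,c_k$ are affine forms over $\Rc$ in $x=(x_1,\ldots,x_n)$, so that the two systems are solvable in the same rings $\Sc\supseteq\Rc$.
\end{obs}

\begin{proof}
For each listed monomial $\kappa x_{i_1}\cdots x_{i_d}$, take new unknowns $g_0,\ldots,g_d$ and the equations $\kappa\cdot1=g_0$ and $g_{j-1}\cdot x_{i_j}=g_j$ for $j=1,\ldots,d$. They determine the new unknowns and make $g_d$ equal to the monomial. Now replace $f_i=0$ with $0\cdot0=c$, where $c$ is the sum of the unknowns that represent the monomials of $f_i$.
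\end{proof}

For a matrix $M(t)=M_0+t_1M_1+\ldots+t_mM_m$ of affine forms over $\Rc$, we denote by $T(M)$ the tensor whose slices in the third direction are $M_0,\ldots,M_m$.

\begin{obs}\label{dict}
We have $\rank_\Sc T(M)\leqslant r$ if and only if there is a polynomial identity
\begin{equation}\label{eqdec}
M(t)=\ell_1(t)\,u_1v_1+\ldots+\ell_r(t)\,u_rv_r
\end{equation}
with affine forms $\ell_j$, columns $u_j$, and rows $v_j$ over $\Sc$.
\end{obs}

\begin{proof}
Let $w_j\in\Sc^{m+1}$ list the coefficients of $1,t_1,\ldots,t_m$ in $\ell_j$. Comparing coefficients turns~\eqref{eqdec} into $T(M)=\sum u_j\otimes v_j\otimes w_j$.
\end{proof}

Over a field, one uses~\eqref{eqdec} by evaluating it at a common zero of $m$ of the forms, which gives a value of $M$ of rank at most $r-m$. Over a domain, such a zero may have denominators, and this is the difficulty we have to overcome.

\begin{ex}
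Over $\mathbb{Z}$, we have the following identity with $m=1$ and $r=2$:
$$\begin{pmatrix}t&2t+1\\3t+1&0\end{pmatrix}
=(2t+1)\begin{pmatrix}-1&1\\0&0\end{pmatrix}+(3t+1)\begin{pmatrix}1&0\\1&0\end{pmatrix}.$$
The matrix has rank one at $t=-1/2$ and $t=-1/3$, but at no integer $t$.
\end{ex}

Let us also deduce Corollary~\ref{equiv}. Theorem~\ref{rings} provides one of the two reductions. For the other, note that $\rank_\Sc T\leqslant|I||J|$, so we may assume $r\leqslant|I||J|$. Then $T=\sum_{j=1}^r u_j\otimes v_j\otimes w_j$ is a system of cubic equations of polynomial size. Undecidability over $\mathbb{Z}$ follows because no algorithm decides whether an integer polynomial has an integer zero~\cite{Mat}.

For NP-hardness, we encode 3-SAT~\cite{Karp} in the usual way. Each variable gives $x_i^2=x_i$, and a clause such as $x_1\vee x_2\vee\neg x_3$ gives $(1-x_1)(1-x_2)x_3=0$. A satisfying assignment solves these equations in $\Sc$, and any solution in $\Sc$ becomes a satisfying assignment modulo a maximal ideal.

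\section{A matrix that encodes the equations}

Fix any system of the form~\eqref{eqquad}. We take two more tuples of unknowns, $y=(y_1,\ldots,y_n)$ and $z=(z_1,\ldots,z_n)$, and consider the $N=2n+s$ equations
\begin{equation}\label{eqcopy}
1\cdot x_i=y_i,\qquad z_i\cdot1=y_i,\qquad a_k(z)\cdot b_k(x)=c_k(y),
\end{equation}
where $1\leqslant i\leqslant n$ and $1\leqslant k\leqslant s$. Their solutions are the triples $(x,y,z)=(\xi,\xi,\xi)$ in which $\xi$ solves~\eqref{eqquad}. Keeping the factors in the displayed order, we list the equations~\eqref{eqcopy} as
$$\alpha_k(z)\cdot\beta_k(x)=\gamma_k(y),\qquad k=1,\ldots,N.$$

\begin{defn}\label{defm}
Take a new variable $\omega_{kl}$ for each ordered pair of distinct $k,l\in\{1,\ldots,N\}$, and set
$$M=\left(\begin{array}{cc|cccc}
1&0&\beta_1(x)&\beta_2(x)&\cdots&\beta_N(x)\\
0&1&\gamma_1(y)&\gamma_2(y)&\cdots&\gamma_N(y)\\\hline
\alpha_1(z)&-1&0&\omega_{12}&\cdots&\omega_{1N}\\
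\alpha_2(z)&-1&\omega_{21}&0&\cdots&\omega_{2N}\\
\vdots&\vdots&\vdots&\vdots&\ddots&\vdots\\
\alpha_N(z)&-1&\omega_{N1}&\omega_{N2}&\cdots&0
\end{array}\right).$$
We write $t=(x,y,z,\omega)$ for the list of all $m=3n+N(N-1)$ variables.
\end{defn}

Two properties of $M(t)=M_0+\sum t_iM_i$ can be read off this definition.

\smallskip

\noindent (P1) \textit{The matrices $M_1,\ldots,M_m$ are simple over $\Rc$.} Indeed, each variable is confined to one row or to one column.

\noindent (P2) \textit{Each variable is itself an entry of $M$.} For $x_i,y_i,z_i$, such entries come from the first two families in~\eqref{eqcopy}.

\begin{lem}\label{values}
Let $\Sc\supseteq\Rc$ be a ring and $p\in\Sc^m$. The matrix $M(p)$ is a sum of two simple matrices over $\Sc$ if and only if $p$ satisfies the equations~\eqref{eqcopy} and
\begin{equation}\label{eqomega}
\omega_{kl}=\alpha_k(z)\beta_l(x)-\gamma_l(y)\quad\mbox{for all }k\neq l.
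\end{equation}
\end{lem}

\begin{proof}
Put $\omega_{kk}=0$. The minor of $M$ in rows $1,2,k+2$ and columns $1,2,l+2$ is
$$\det\begin{pmatrix}1&0&\beta_l\\0&1&\gamma_l\\\alpha_k&-1&\omega_{kl}\end{pmatrix}=\omega_{kl}-\alpha_k\beta_l+\gamma_l.$$
The vanishing of these minors means~\eqref{eqcopy} for $k=l$ and~\eqref{eqomega} for $k\neq l$. If $M(p)$ is a sum of two simple matrices, then its rows are combinations of two vectors, so its $3\times3$ minors vanish. Conversely, if the displayed minors vanish at $p$, then row $k+2$ of $M(p)$ equals $\alpha_k$ times the first row minus the second row. All rows are then $\Sc$-linear combinations of the first two, so $M(p)$ is a sum of two simple matrices.
\end{proof}

\begin{lem}\label{rigid}
Let $\F\supseteq\Rc$ be a field and $p,q\in\F^m$. If $M(p)$ and $M(q)$ have rank two and their row spaces share a nonzero vector $v$, then $p=q$.
\end{lem}

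\begin{proof}
We show that $v$ determines $p$. By Lemma~\ref{values}, the point $p$ has $x=y=z=\xi$ for some $\xi\in\F^n$, and $\xi$ determines the rest of $p$ through~\eqref{eqomega}. The first two rows of $M(p)$ span its row space, so $v$ is their combination with coefficients $(\lambda,\mu)\neq(0,0)$. These coefficients are the first two entries of $v$. In the columns that belong to the equations $1\cdot x_i=y_i$ and $z_i\cdot1=y_i$, the entries of $v$ are
$$(\lambda+\mu)\,\xi_i\qquad\mbox{and}\qquad\lambda+\mu\,\xi_i.$$
At least one of $\lambda+\mu$ and $\mu$ is nonzero, so $v$ determines every $\xi_i$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

The reduction applies Observation~\ref{quad}, builds $M$, and returns
$$T=T(M),\qquad r=m+2.$$
The tensor has size $(N+2)\times(N+2)\times(m+1)$, and each of its entries is $0$, $\pm1$, or a coefficient from the input. So the construction takes polynomial time, and it makes no reference to $\Sc$.

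\begin{lem}\label{upper}
If the system~\eqref{eqquad} has a solution in a ring $\Sc\supseteq\Rc$, then $\rank_\Sc T\leqslant m+2$.
\end{lem}

\begin{proof}
Given a solution $\xi$, define $p\in\Sc^m$ by $x=y=z=\xi$ and~\eqref{eqomega}. In the identity
$$M(t)=M(p)+(t_1-p_1)M_1+\ldots+(t_m-p_m)M_m,$$
the matrix $M(p)$ is a sum of two simple matrices by Lemma~\ref{values}, and $M_1,\ldots,M_m$ are simple by (P1). So Observation~\ref{dict} applies.
\end{proof}

For the converse, we show that every decomposition with $m+2$ terms has two constant terms, like the one just constructed. We write $\ell'=\ell-\ell(0)$ for the linear part of an affine form $\ell$.

\begin{lem}\label{const}
Suppose that~\eqref{eqdec} holds with $r=m+2$ over a field $\F\supseteq\Rc$. Then the terms can be numbered so that $\ell_3',\ldots,\ell_{m+2}'$ are linearly independent and $\ell_1,\ell_2$ are constants.
\end{lem}

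\begin{proof}
By (P2), each variable $t_i$ is a linear combination of the forms $\ell_j'$. So we can number the terms so that $\ell_3',\ldots,\ell_{m+2}'$ are a basis of the space of linear forms. Then $\ell_3,\ldots,\ell_{m+2}$ have a common zero $p\in\F^m$, and
$$M(p)=\ell_1(p)\,u_1v_1+\ell_2(p)\,u_2v_2.$$
This matrix contains the $2\times2$ identity block, so its rank is exactly two. Hence $\ell_1(p)\neq0$, and $v_1,v_2$ are a basis of its row space.

Assume that $\ell_1'\neq0$. Then $\ell_1'$ can replace some member of our basis, say $\ell_3'$, so the forms $\ell_1,\ell_4,\ldots,\ell_{m+2}$ have a common zero $q\in\F^m$. As before, $M(q)$ has rank two, and $v_2,v_3$ are a basis of its row space. Both row spaces contain $v_2\neq0$, so $p=q$ by Lemma~\ref{rigid}. This contradicts $\ell_1(p)\neq0=\ell_1(q)$. Thus $\ell_1$ is a constant, and by symmetry so is $\ell_2$.
\end{proof}

\begin{lem}\label{lower}
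If $\Sc\supseteq\Rc$ is an integral domain and $\rank_\Sc T\leqslant m+2$, then the system~\eqref{eqquad} has a solution in $\Sc$.
\end{lem}

\begin{proof}
Take an identity~\eqref{eqdec} over $\Sc$ with $r=m+2$, and apply Lemma~\ref{const} over the fraction field $\F$ of $\Sc$. At the common zero $p\in\F^m$ of $\ell_3,\ldots,\ell_{m+2}$, we have
$$M(p)=\ell_1u_1v_1+\ell_2u_2v_2,\qquad\mbox{where }\ell_1,\ell_2\in\Sc.$$
So the entries of $M(p)$ lie in $\Sc$, and (P2) gives $p\in\Sc^m$. By Lemma~\ref{values}, the point $p$ satisfies~\eqref{eqcopy}, so its $x$-part solves~\eqref{eqquad}.
\end{proof}

Together with Observation~\ref{quad}, Lemmas~\ref{upper} and~\ref{lower} prove Theorem~\ref{main}.

\section{Rings with zero divisors}

The absence of zero divisors was used only in Lemma~\ref{lower}, so Theorem~\ref{rings} follows from the next lemma. Note that a ring homomorphism $\Sc\to\Sc'$ maps $M$ to the matrix that Definition~\ref{defm} assigns to the image of the system~\eqref{eqquad}. We can therefore use Lemmas~\ref{values} and~\ref{const} after such a homomorphism, with $\Rc$ replaced by its image.

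\begin{lem}\label{lowerrings}
If $\Sc\supseteq\Rc$ is a commutative ring and $\rank_\Sc T\leqslant m+2$, then the system~\eqref{eqquad} has a solution in $\Sc$.
\end{lem}

\begin{proof}
Take an identity~\eqref{eqdec} over $\Sc$ with $r=m+2$. For each $m$-element set $A\subset\{1,\ldots,m+2\}$, let $\Delta_A\in\Sc$ be the determinant of the coefficient matrix of the linear forms $\ell_j'$ with $j\in A$. For any prime ideal $\mathfrak{p}$ of $\Sc$, we apply Lemma~\ref{const} over the fraction field of $\Sc/\mathfrak{p}$. Two of the forms $\ell_j'$ vanish over this field and the other $m$ are independent, so $\Delta_A\notin\mathfrak{p}$ for exactly one $A$.

Consequently, for $A\neq B$, the product $\Delta_A\Delta_B$ lies in every prime ideal and is therefore nilpotent. Choose $\nu\geqslant1$ such that $\Delta_A^\nu\Delta_B^\nu=0$ for all $A\neq B$. No maximal ideal contains all the $\Delta_A^\nu$, so we can write $1=\sum_A e_A$ with $e_A\in\Delta_A^\nu\Sc$. Then $e_Ae_B=0$ for $A\neq B$, and hence $e_A^2=e_A$. Thus $\Sc$ is the direct product of the rings $\Sc_A=\Sc/(1-e_A)\Sc$, taken over those $A$ for which $e_A\neq0$.

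Since $\Delta_A$ divides $e_A$, it is a unit in $\Sc_A$. So the forms $\ell_j$ with $j\in A$ have a common zero in $\Sc_A^m$. By~\eqref{eqdec}, the value of $M$ at this point is a sum of two simple matrices over $\Sc_A$, and Lemma~\ref{values} gives a solution of~\eqref{eqquad} in $\Sc_A$. These solutions, one in each factor, form a solution in $\Sc$.
\end{proof}

This proves Theorem~\ref{rings}, and with it Corollary~\ref{equiv}.

\end{document}
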